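# Counting First-Passage Modes in Disordered Systems: A Sharp Law for Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each peak of a first-passage probability marks a distinct timescale of a search. A symmetric random walk on a small-world network was recently found to display two such peaks, but it is not known how many a network can sustain. We determine this number up to a constant factor, counting the peaks whose rise and fall exceed a fixed fraction of the tallest. On a ring lattice with $m$ shortcuts their largest possible number is of order $(\ln m)^{3/2}$, however many nodes the ring has. The upper bound follows from an inequality for the first-absorption probability that holds on every connected network. The lower bound is reached by explicit networks of bounded degree, with arbitrarily dilute shortcuts and peaks of nearly equal height. Bi-modality is thus the first step of an unbounded hierarchy, in which $J$ peaks require a number of shortcuts exponential in $J^{2/3}$.

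---

In a disordered medium a diffusing particle can reach its target along routes of very different duration. The mean search time then says little about a typical search, and one needs the whole first-passage (FP) probability [1]. Its modes are of particular interest, because they indicate which families of trajectories an observer can tell apart from arrival times alone.

Several mechanisms are known to produce more than one mode. Holehouse and Redner found bi-modality on intervals with site-dependent hopping rates [2], and multi-modal curves occur for biased walks on periodic lattices [3]. In those models the transition probabilities are adjustable. For a walker that picks uniformly among the links of its node, any structure in the FP probability has to come from the network itself.

The natural setting for this question is the small-world network, a ring lattice modified by rewired or added links [4,5]. Marris, Hens, Ghosh and Giuggioli [6] expressed its first-absorption generating function exactly through a defect technique. Inverting it numerically, they discovered a regime with two modes, which they reproduced with a single added shortcut. Their formula treats one network at a time and leaves open what happens over the whole class.

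Rigorous results on general graphs concern the height and spread of the FP probability [7,8]. Closest to our work, Norris, Peres and Zhai [7] showed that on $N$ nodes it never exceeds $4e\ln N/t$. They also built bounded-degree trees on which it is concentrated in one window of relative width $O(1/\sqrt{\ln N})$. These results do not limit the number of peaks, since peaks of comparable height may all lie far below $1/t$.

Here we show that symmetric walks on small-world networks can have any number of modes, and we find the exact order of the maximum. Complete proofs are in the Supplemental Materials (SM).

*Modes of the first-absorption probability* — Consider a finite, connected, simple graph in which node $a$ has degree $\chi_a$. The walker starts at $n_0$ and at each step moves to a uniformly chosen neighbour. At every visit to the target $n\neq n_0$ it is absorbed with probability $\rho\in(0,1]$. We write $A(t)$ for the probability of absorption at time $t$, so that $\rho=1$ gives the FP probability.

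On a bipartite network $A(t)$ vanishes at every other step. To discard this parity effect we use $\bar A(t)=[A(t)+A(t+1)]/2$. For $\delta\in(0,1)$, the *number of visible modes* $\mathcal J_\delta$ is the largest $J$ for which there are times $t_0<t_1<\dots<t_{2J}$ with

$$\bar A(t_{2j-1})-\max\{\bar A(t_{2j-2}),\bar A(t_{2j})\}\ge\delta\max_t\bar A(t),\qquad j=1,\dots,J. \tag{1}$$

Ref. [6] requires a second mode to reach 1% of the tallest. Equation (1) with $\delta=0.01$ applies that threshold to the rise and fall of each mode, so shallow ripples are not counted.

*Dynamics on an arbitrary network* — The geometry enters through one number, the growth constant around the target,

$$V=\max_{R\ge1}\frac1R\sum_{a:\ \mathrm{dist}(a,n)\le R}\chi_a\ \ge 2. \tag{2}$$

**Result 1.** *There is an absolute constant $C$ such that, for every network and all $n_0$, $n$ and $\rho$,*

$$\sum_{t\ge0}|A(t+2)-A(t)|\le C\,[\ln(V/\rho)]^{3/2}\max_tA(t). \tag{3}$$

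The left side is twice the total variation of $\bar A$. Each visible mode contributes at least $2\delta\max\bar A\ge\delta\max A$ to that variation, and hence

$$\mathcal J_\delta\le\frac C\delta\,[\ln(V/\rho)]^{3/2}. \tag{4}$$

The exponent has two sources (SM Secs. I–III). Within one octave, that is while time doubles, the variation is at most of order $\sqrt{\ln(V/\rho)}\,\max A$. In addition, only of order $\ln(V/\rho)$ octaves contribute appreciably.

*Dynamics on the small-world network* — Take a ring of $N$ nodes, each linked to its $K=2k$ nearest neighbours. Add at most $m$ shortcuts and delete any links, keeping the network connected. This includes every connected Watts–Strogatz network with at most $m$ rewirings.

After its last shortcut a path uses only ring links. A node within distance $R$ of $n$ therefore lies within $kR$ ring sites of $n$ or of one of the at most $2m$ shortcut ends. Such nodes have total degree at most $K(2m+1)(KR+1)+2m$, which gives

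$$V\le4K^2(m+1). \tag{5}$$

The size of the ring has dropped out of Eq. (4). The resulting dependence on $m$ cannot be improved.

**Result 2.** *Fix $K$, $\rho$ and $\delta$. For all sufficiently large $m$ and every $N\ge m$, one can add at most $m$ shortcuts to the $K$-neighbour ring of $N$ nodes, keeping all degrees at most $6K$, and choose $n_0$ and $n$ so that*

$$\mathcal J_\delta\ge c_\delta(\ln m)^{3/2}. \tag{6}$$

*The constant $c_\delta>0$ depends only on $\delta$, and the same modes are present in $A(t)$ itself.*

The construction (SM Secs. IV–VI) uses branching to create drift. On a binary tree a symmetric walker tends to move away from the root. If $\ell$ consecutive generations have their links stretched into paths of length $s$, crossing them takes a time of order $\ell s^2$ with relative spread $O(\ell^{-1/2})$. Stretched trees were used to control hitting times by Lubetzky and Sly [9], and concentration from $\ell$ comparable stages also underlies the example of Ref. [7].

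We place of order $\ell^{3/2}$ such delay lines in parallel, with $\sqrt\ell$ per octave over $\ell$ octaves up to constant factors. The share of walkers entering each line is tuned to equalise the peak heights. Walkers that miss the target drain into a large reservoir, so they do not fill the valleys. The whole structure needs only $e^{O(\ell)}$ shortcuts.

Together, Eqs. (4)–(6) give, for fixed $K$, $\rho$, $\delta$ and large $m$,

$$c_\delta(\ln m)^{3/2}\le\max\mathcal J_\delta\le\frac{C'}\delta(\ln m)^{3/2}. \tag{7}$$

The maximum runs over all ring sizes, all networks with at most $m$ shortcuts, and all $n_0$ and $n$. Since $V\le N^2$ always, taking $m=N$ in Result 2 also shows that the maximum over *all* connected networks of $N$ nodes is of order $(\ln N)^{3/2}$.

*Discussion* — The two modes of Ref. [6] belong to an unbounded hierarchy, which needs neither a bias, nor heterogeneous hopping rates, nor hubs. Its growth is slow, however: the fewest shortcuts that produce $J$ visible modes number $\exp[\Theta(J^{2/3})]$. For fixed $m$, enlarging the ring cannot raise the count beyond a fixed bound. Conversely, observing many modes certifies a minimum number of shortcuts with no knowledge of where they lie.

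Equation (7) is an asymptotic statement about extremal networks, and we have not optimised its constants. In the bounded-degree construction the modes are the highest points of $A(t)$ but carry a small total probability. If the target may be a hub, they can carry almost all of it (SM Sec. VI). The number of modes of a typical Watts–Strogatz realisation, and the sharp dependence on $\delta$, remain open.

---

# Supplemental Materials

## I. Generating function estimates on an arbitrary network

In Secs. I–III, $C$ and $c$ denote positive absolute constants that may change from line to line. Let $P$ be the transition matrix, which is self-adjoint for $\langle f,g\rangle=\sum_a\chi_af(a)g(a)$, and let $\|\cdot\|$ be the associated norm. We write

$$r(a)=\mathrm{dist}(a,n),\qquad d=r(n_0),\qquad \mathcal V=\sum_a\chi_a,\qquad A_*=\max_tA(t).$$

For an integer $\tau\ge1$ set $z=(1+1/\tau)^{-1/2}$, so that $z\ge2^{-1/2}$ and $1/(4\tau)\le1-z\le1/(2\tau)$. Define

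$$\mathcal E(f)=\langle f,(I-zP)f\rangle=(1-z)\|f\|^2+z\sum_{\text{links }ab}[f(a)-f(b)]^2 .$$

Let $F(a)$ be the FP generating function from $a$ to $n$, evaluated at $z$. Then $F(n)=1$, and $(I-zP)F$ vanishes away from $n$. Consequently $F$ minimises $\mathcal E$ among functions equal to 1 at $n$.

### A. Decay away from the target

We use an exponential weight, following Agmon [10]. For any $f$ with $f(n)=0$ we have $\langle f^2F,(I-zP)F\rangle=0$. Subtracting this from $\mathcal E(fF)$ gives

$$(1-z)\|fF\|^2\le\mathcal E(fF)=z\sum_{\text{links }ab}F(a)F(b)[f(a)-f(b)]^2 .$$

Take $f=e^{\gamma r}-1$ with $\gamma=1/(3\sqrt\tau)$. On each link $[f(a)-f(b)]^2\le2(\cosh\gamma-1)e^{\gamma r(a)+\gamma r(b)}$. The right side is therefore at most $(\cosh\gamma-1)\|e^{\gamma r}F\|^2$.

Since $\cosh\gamma-1\le(1-z)/4$, we get $\|fF\|\le\frac12\|e^{\gamma r}F\|$, and thus $\|e^{\gamma r}F\|\le2\|F\|$. The nodes with $e^{\gamma r}\ge4$ then carry at most a quarter of $\|F\|^2$. Applying $F\le1$ and Eq. (2) to the remaining nodes yields

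$$\|F\|^2\le6V\sqrt\tau,\qquad\|e^{\gamma r}F\|^2\le24V\sqrt\tau. \tag{S1}$$

As $F=zPF$ away from $n$, every node other than $n$ has a neighbour with larger $F$. There is thus a path from $n_0$ to $n$ on which $F\ge F(n_0)$. It contains at least $d/2$ nodes with $r\ge d/2$, so Eq. (S1) gives $\frac d2e^{\gamma d}F(n_0)^2\le24V\sqrt\tau$. In particular,

$$F(n_0)\le C\sqrt V\,(\tau/d^2)^2. \tag{S2}$$

### B. Height of the tallest mode

The test function $\max(0,1-r/\sqrt\tau)$ shows that $\mathcal E(F)\le3V/(2\sqrt\tau)$. By Cauchy–Schwarz along a shortest path, $[1-F(n_0)]^2\le d\,\mathcal E(F)/z$. For $\tau=\lceil81V^2d^2\rceil$ this implies $F(n_0)\ge1/2$.

Counting only absorption at the first visit,

$$\rho F(n_0)\le\sum_tz^{t-1}A(t)\le4\tau A_* .$$

Hence

$$A_*\ge\frac{c\rho}{V^2d^2}. \tag{S3}$$

### C. Return probability

Let $f(n_0)=1$. If $f\ge1/2$ everywhere, then $\mathcal E(f)\ge\mathcal V/(16\tau)$. Otherwise, follow a shortest path to the nearest node where $f<1/2$. If this path has length $j$, then

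$$\mathcal E(f)\ge\frac{(1-z)j}4+\frac z{4j}\ge \frac c{\sqrt\tau}.$$

The minimum of $\mathcal E(f)$ over all such $f$ is the reciprocal of $\sum_tz^tP^t(n_0,n_0)/\chi_{n_0}$. Because $P^{2j}(n_0,n_0)$ is non-increasing in $j$, this sum is at least $2\tau e^{-2}P^{4\tau}(n_0,n_0)/\chi_{n_0}$. Therefore

$$P^{4\tau}(n_0,n_0)/\chi_{n_0}\le C\left(\mathcal V^{-1}+\tau^{-1/2}\right). \tag{S4}$$

## II. Variation of the first-absorption probability over one octave

### A. Symmetric form of the absorbing dynamics

Let $w_a=\sqrt{1-\rho}$ for $a=n$ and $w_a=1$ otherwise. Define $W(a,b)=w_aP(a,b)w_b$ and $\nu(a)=\rho P(a,n)$. The matrix $W$ is self-adjoint and satisfies $0\le W\le P$ entrywise. Summing over trajectories gives

$$A(t)=(W^{t-1}\nu)(n_0).$$

Introduce the functions

$$h=\sum_{t\ge1}z^{t-1}W^{t-1}\nu,\qquad u(b)=W^{2\tau}(n_0,b)/\chi_b .$$

They satisfy $zWh\le h$, and $\langle u,f\rangle=(W^{2\tau}f)(n_0)$ for every $f$.

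For $a\ne n$, $zh(a)$ is the generating function of the absorption time from $a$, which is never earlier than the FP time. Also $h(n)\le1$. Thus $h\le\min(1,F/z)$, and Eq. (S1) gives $\|h\|^2\le\min(\mathcal V,12V\sqrt\tau)$. Since $\|u\|^2\le P^{4\tau}(n_0,n_0)/\chi_{n_0}$, Eq. (S4) yields

$$\|h\|\,\|u\|\le\beta,\qquad\beta:=C\sqrt V. \tag{S5}$$

The set $\{h>0\}$ contains $n_0$. By $zWh\le h$ and symmetry, $W$ does not connect it to its complement. We restrict to this set and use the norms

$$|f|_p=\Big(\sum_a\chi_ah(a)^2\,|f(a)/h(a)|^p\Big)^{1/p}.$$

Let $\alpha$ be any upper bound on $h(n_0)$, and put $B=\max\{1,\ln(\beta/\alpha)\}$. Then

$$|u|_2=\|u\|,\qquad |u|_1=(W^{2\tau}h)(n_0)\le z^{-2\tau}h(n_0)\le e\alpha .$$

### B. Complex times

We use the theorem of Liskevich and Perelmuter [11] in its finite-dimensional form:

> If a non-negative matrix $Q$ has row sums at most 1 and is self-adjoint for a positive measure $\mu$, then $e^{-\zeta(I-Q)}$ is a contraction on complex $L^p(\mu)$ whenever $|\arg\zeta|\le\arccos|1-2/p|$.

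The Doob transform $Q(a,b)=z^2W^2(a,b)h(b)/h(a)$ meets these conditions with $\mu=\chi h^2$. Set

$$\Delta=I-W^2=(1+1/\tau)(I-z^2W^2)-I/\tau .$$

Within the sector above, the theorem gives $|e^{-\zeta\Delta}f|_p\le e^{\mathrm{Re}\,\zeta/\tau}|f|_p$.

For $\mathrm{Re}\,\zeta>0$ let $\theta=1-\cos(\arg\zeta)$ and choose $1/p=1-\theta/2$, which puts $\zeta$ on the edge of the sector. (Tuning an $L^p$ exponent close to its endpoint is also the device of Ref. [7], there with a maximal inequality.) Hölder's inequality gives

$$|f|_1\le\|h\|^\theta|f|_p,\qquad |u|_p\le|u|_1^{1-\theta}|u|_2^\theta .$$

Combining these with Eq. (S5),

$$|e^{-\zeta\Delta}u|_1\le e^{1+\mathrm{Re}\,\zeta/\tau}\,\alpha\,e^{B\theta}. \tag{S6}$$

Now fix $\zeta=\tau+iy$ and consider the circle of radius $\tau/(2\sqrt B)$ around it. On this circle the real part lies in $[\tau/2,3\tau/2]$. Using $1-\cos\varphi\le\frac12\tan^2\varphi$, we also have

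$$\theta\le\frac1B+\min\Big(1,\frac{4y^2}{\tau^2}\Big)\le\frac1B+5\ln\Big(1+\frac{y^2}{\tau^2}\Big).$$

Cauchy's estimate for the derivative with respect to $\zeta$ turns Eq. (S6) into

$$|\Delta e^{-\zeta\Delta}u|_1\le\frac{C\alpha\sqrt B}\tau\Big(1+\frac{y^2}{\tau^2}\Big)^{5B}. \tag{S7}$$

### C. Discrete times

The spectrum of $W^2$ lies in $[0,1]$. Laplace inversion of each eigenvalue therefore gives

$$W^{2\tau}=\frac{\tau!}{2\pi i}\int_{\tau-i\infty}^{\tau+i\infty}e^{\zeta}\,e^{-\zeta\Delta}\,\zeta^{-\tau-1}\,d\zeta .$$

Suppose $\tau\ge20B$. By Eq. (S7) and Stirling's bound $\tau!\,e^\tau\tau^{-\tau-1}\le e/\sqrt\tau$,

$$|\Delta W^{2\tau}u|_1\le\frac{C\alpha\sqrt B}{\tau^{3/2}}\int_{-\infty}^\infty\Big(1+\frac{y^2}{\tau^2}\Big)^{-\tau/4}dy\le\frac{C\alpha\sqrt B}\tau .$$

For $j\ge1$ we have

$$A(4\tau+j+2)-A(4\tau+j)=-\langle\Delta W^{2\tau}u,\,W^{j-1}\nu\rangle .$$

Take absolute values, multiply by $z^{j-1}$ and sum over $j$. Since $W^{j-1}\nu\ge0$, the result is at most $\langle|\Delta W^{2\tau}u|,h\rangle=|\Delta W^{2\tau}u|_1$. As $z^{j-1}\ge e^{-2}$ for $j\le4\tau$, we conclude that

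$$D_\tau:=\sum_{4\tau<t\le8\tau}|A(t+2)-A(t)|\le\frac{C\alpha\sqrt B}\tau\qquad\text{whenever }\tau\ge20B. \tag{S8}$$

## III. Sum over octaves and proof of Result 1

Put $\Lambda=\ln(V/\rho)\ge\ln2$. Equation (S3) gives $A_*\ge ce^{-2\Lambda}d^{-2}$. Let $\tau$ run over the powers of two, and let $C_0$ be a large absolute constant.

The times $t\le8C_0\Lambda$ contribute at most $C\Lambda A_*$ to Eq. (3). It remains to sum $D_\tau$ over $\tau\ge C_0\Lambda$, which we do in three ranges.

*Late times, $\tau\ge1/A_*$.* Take $\alpha=1$. Then $B\le C\Lambda$, so Eq. (S8) applies if $C_0$ is large, and $D_\tau\le C\sqrt\Lambda/\tau$. The geometric sum is at most $C\sqrt\Lambda A_*$.

*Intermediate times, $d^2e^{-5\Lambda}\le\tau<1/A_*$.* Take $\alpha=4\tau A_*\ge ce^{-7\Lambda}$. Again $B\le C\Lambda$, so Eq. (S8) applies and $D_\tau\le C\sqrt\Lambda A_*$. The endpoints of the range have ratio at most $Ce^{7\Lambda}$, so it contains at most $C\Lambda$ octaves. They contribute at most $C\Lambda^{3/2}A_*$.

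*Early times, $\tau<d^2e^{-5\Lambda}$.* By Eq. (S2) we may take $\alpha=C\sqrt V(\tau/d^2)^2$, for which $B\le C\ln(d^2/\tau)$. Since $A(t)=0$ for $t<d$, we have $D_\tau=0$ unless $d\le10\tau$. In that case $B\le C\ln(100\tau)\le\tau/20$ for large $C_0$. Equation (S8) and $\ln x\le x$ give $D_\tau\le C\sqrt{V\tau}/d^3$. The geometric sum is at most

$$C\sqrt V\,e^{-5\Lambda/2}d^{-2}\le Ce^{-2\Lambda}d^{-2}\le CA_* .$$

Adding these contributions proves Eq. (3). ∎

## IV. Embedding a graph in a ring lattice with shortcuts

Let $\mathcal G$ be a connected graph with degrees $1\le d_a\le3$. Replace each vertex $a$ by a *block* of nodes $(a,j)$, with $j\in\mathbb Z_{4K}$. Writing $|j-j'|$ for the cyclic distance, we link

- $(a,j)$ to $(a,j')$ when $1\le|j-j'|\le kd_a$;
- $(a,j)$ to $(b,j')$ when $a$ and $b$ are adjacent in $\mathcal G$ and $1\le|j-j'|\le k$.

Each node has $Kd_a$ neighbours in its own block and $K$ in each adjacent block. Its degree is therefore at most $6K$. Moreover, the block occupied by the walker performs exactly the *lazy walk* on $\mathcal G$, which stays put with probability $1/2$ and otherwise moves to a uniform neighbour.

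This network contains a spanning $K$-neighbour ring. To see it, choose a rooted spanning tree of $\mathcal G$ and list the root block cyclically in order of $j$. Recursively insert the blocks of the children of $a$ after the $k$th, $2k$th and $3k$th entries of block $a$, as needed. A block $b$ inserted just before $(a,j)$ is listed as $(b,j),(b,j+1),\dots,(b,j+4K-1)$.

In the final cyclic list, $j$ increases by one at each step. Every run of nodes from one block has length at least $k$, and consecutive runs belong to adjacent vertices of $\mathcal G$. Any two nodes at most $k$ places apart are therefore linked. All other links are shortcuts.

Every block has a run of length at least $5k$. In the middle of that run we can splice new nodes into the ring, linking each to its $K$ ring neighbours. Among the old nodes, only those of that block gain links.

## V. First passage through a stretched binary tree

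From here on $K$, $\rho$ and $\delta$ are fixed, and $o(1)$ refers to $\ell\to\infty$. Set $L=12\ell$ and $M=3L+\ell=37\ell$.

Take a binary tree with generations $0,\dots,M$, and say that a link has generation $g$ if it joins generations $g-1$ and $g$. Replace each link of generations $2L+1,\dots,2L+\ell$ by a path of $s\ge e^\ell$ links. Let $f(t)$ be the FP probability of the lazy walk from the root to the leaves, with mean $\mu$ and maximum $f^*$.

### A. Mean and variance

The distance from the root is a birth–death chain. Its $j$th edge has conductance $c_j=2^g$, where $g$ is the generation containing that edge. The mean time to cross it is $2+4\sum_{i<j}c_i/c_j$.

If generation $g$ has length $l_g\in\{1,s\}$, its total contribution to $\mu$ is

$$2l_g^2+4l_g\sum_{g'<g}l_{g'}2^{g'-g}.$$

This equals $6s^2+O(s^22^{-j})$ for the $j$th stretched generation. The unstretched generations together contribute $O(L+s)$. Hence

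$$\mu=6\ell s^2\,[1+O(1/\ell)]. \tag{S9}$$

The end-to-end passage time of a lazy birth–death chain is a sum of independent geometric variables [12]. Their success probabilities $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $I-P$ for the chain killed at its last state. It follows that $f$ is log-concave, that its variance is at most $\mu/\lambda_1$, and that

$$f^*\le\lambda_1\le\frac{3L+\ell s}\mu\le\frac8s. \tag{S10}$$

Cheeger's inequality for killed reversible chains [13] states that $\lambda_1\ge\Phi^2/2$. Here $\Phi$ is the least ratio of outgoing stationary flow to stationary weight over sets of surviving states. A set whose deepest state is $j-1$ has outflow at least $c_j/2$ and weight at most $2\sum_{i\le j}c_i\le4sc_j$.

Thus $\lambda_1\ge1/(128s^2)$. By Eq. (S9), for large $\ell$ the standard deviation is at most $\sigma:=5\mu/\sqrt\ell$.

### B. Shape of the peak

By Chebyshev's inequality there is a time $t'$ with $|t'-\mu|\le2\sigma$ and $f(t')\ge1/(7\sigma)$. Since $f$ sums to one, it drops below $f(t')/e$ within $20\sigma$ on each side of $t'$. Log-concavity then gives $f(t)\le ef^*e^{-|t-t'|/(20\sigma)}$ for all $t$. Therefore

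$$f^*\ge\frac1{7\sigma},\qquad f(t)\le4f^*\exp\Big(-\frac{\sqrt\ell}{100}\Big|\frac t\mu-1\Big|\Big). \tag{S11}$$

The top of the peak is flat on the scale $T=\ell^3+2$. Indeed, suppose $f<(1-1/\ell)f^*$ at distance $T$ on both sides of its mode. Log-concavity would give $1\le2T\ell f^*$, which contradicts Eq. (S10). Hence

$$f\ge(1-1/\ell)f^*\ \text{ on }T\text{ consecutive times that include the mode.} \tag{S12}$$

### C. A mixture of delay lines

Let $D$ be a large constant, to be chosen in terms of $\delta$. Set

$$J=\lfloor\ell^{3/2}/D\rfloor,\qquad s_i=\big\lceil e^{\ell+iD/\sqrt\ell}\big\rceil\le e^{2\ell}+1,\qquad i=1,\dots,J .$$

Let $f_i$ be the law $f$ for $s=s_i$, and define $H=1/\sum_i(1/f_i^*)$. Equations (S9) and (S11) give $H\ge e^{-5\ell}$ for large $\ell$.

The numbers $H/f_i^*$ sum to one and are much larger than $2^{-L}$. We can therefore round them to multiples $p_i$ of $2^{-L}$ with $\sum_ip_i=1$ and $p_if_i^*=H[1+o(1)]$, uniformly in $i$. Put

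$$S(t)=\sum_ip_if_i(t).$$

Parametrise time by $t=6\ell\exp(2\ell+2vD/\sqrt\ell)$. By Eq. (S9), $\ln(t/\mu_i)=2(v-i)D/\sqrt\ell+O(1/\ell)$. Using $|e^x-1|\ge\frac12\min(|x|,1)$ in Eq. (S11),

$$f_i(t)\le5f_i^*\Big[e^{-D|v-i|/100}+e^{-\sqrt\ell/200}\Big]. \tag{S13}$$

For large $D$ the mode of $f_i$ thus has $|v-i|<1/4$.

Define $\epsilon_D=10e^{-D/200}/(1-e^{-D/100})$. At any time, all indices but the nearest have $|v-i|\ge1/2$, and $Je^{-\sqrt\ell/200}=o(1)$. Summing Eq. (S13) gives

$$S(t)\le H[1+\epsilon_D+o(1)]\quad\text{for all }t, \tag{S14}$$

$$S(t)\le H[\epsilon_D+o(1)]\quad\text{when }v\text{ is within }o(1)\text{ of a half-integer.} \tag{S15}$$

## VI. First-absorption probability on the multi-modal network and proof of Result 2

### A. The network

The graph $\mathcal G$ has three parts.

1. A binary tree $\mathcal X$ of $M$ generations. A fraction $p_i$ of its vertices in generation $L$ is given type $i$. Below each vertex of type $i$, the links of generations $2L+1,\dots,2L+\ell$ are stretched to length $s_i$.
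2. An unstretched binary tree $\mathcal Y$ of $M$ generations, whose leaves are identified one-to-one with those of $\mathcal X$. We call these shared vertices the *centre*.
3. For each centre vertex, a separate binary tree of $3M$ generations, whose root is joined to that vertex by one link. These trees form the *reservoir*, and their leaves form the *sink*.

All degrees are at most 3, and $|\mathcal G|\le e^{105\ell}$ for large $\ell$.

Apply Sec. IV to $\mathcal G$, and let $n_0$ be any node in the root block of $\mathcal X$. Splice the target $n$ into the root block of $\mathcal Y$ and link it to all $4K$ nodes of that block.

Choose $\ell=\lfloor(\ln m)/110\rfloor$. For large $m$ the network so far has at most $m$ nodes and at most $m$ links. Finally, splice as many nodes into one sink block as are needed to reach $N$. These nodes bring only ring links, so there are at most $m$ shortcuts. All degrees remain at most $6K$.

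Until it reaches the sink, the walker projects onto the lazy walk on $\mathcal G$. The only modification is at the root of $\mathcal Y$, from which it steps to $n$ with probability $1/(4K+1)$.

### B. Arrival at the centre

Let $q(t)$ be the FP probability from $n_0$ to the centre. The walker first reaches generation $2L$ through an unstretched tree. Its arrival vertex is therefore uniform and independent of the arrival time, and has type $i$ with probability $p_i$.

From then on it moves as in the tree defining $f_i$, unless it climbs back to generation $L$. In the birth–death chain, the resistance to the leaves is at most $s_i2^{-2L}$ from generation $2L$, and at least $2^{-L-1}$ from generation $L$. The climb thus has probability at most $2s_i2^{-L}$, and

$$\max_t|q(t)-S(t)|\le2s_J2^{-L}=o(H). \tag{S16}$$

### C. From the centre to the target

The *fast zone* consists of $\mathcal Y$, the target, the reservoir above the sink, and the part of $\mathcal X$ below generation $M-L$. It contains no stretched link.

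Let $g(t)$ be the probability that a walker starting at the centre is absorbed at time $t$ without having left the fast zone. Inside this zone the part of $\mathcal G$ and the generation of the walker form a Markov chain, so $g$ does not depend on the starting vertex. The direct path up $\mathcal Y$ shows that

$$\eta:=\sum_tg(t)\ge\frac{\rho\,6^{-M}}{4K+1}. \tag{S17}$$

Every trajectory passes through the centre before it reaches the target or the sink. Hence

$$A=q*g+e_1+e_2 ,$$

where $*$ denotes convolution in time. The term $e_2$ collects the trajectories that visit the sink. The term $e_1$ collects those that avoid the sink but climb from the centre back to generation $M-L$ of $\mathcal X$. We bound $e_1$, $e_2$ and the tail of $g$ in turn.

*Climbing trajectories.* In the generation chain, the conductance from the centre to generation $M-L$ of $\mathcal X$ is at most $2^{M-L+1}$. The conductance to the sink is at least $2^{M-1}$. Excursions into $\mathcal Y$ either return or end in absorption. The climb therefore precedes the sink with probability at most $4\cdot2^{-L}$.

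Let $\eta'$ be the largest probability, over centre vertices, of absorption before the sink. A walker that has climbed must return to the centre before it can be absorbed. Hence $\eta'\le\eta+4\cdot2^{-L}\eta'$, so $\eta'\le2\eta$ and

$$\sum_te_1(t)\le8\cdot2^{-L}\eta=o(\eta H).$$

*Trajectories through the sink.* Split such a trajectory at its last visit to the sink, at node $b$ and time $t'$, and reverse the final piece. The total probability of these final pieces is at most $\chi_n/\chi_b\le2$ times the probability that a non-absorbed walk from $n$ first enters the sink at $b$ at time $t-t'$.

The $2^{3M}$ leaves of each reservoir tree are equivalent. The latter probability is thus at most $2^{-3M}\psi(t-t')$, where $\psi$ is the law of the entrance time. Summing over $b$ and $t'$,

$$e_2(t)\le2\cdot8^{-M}\sum_{t'}\psi(t-t')\sum_bP^{t'}(n_0,b)\le2\cdot8^{-M}.$$

This is $o(\eta H)$ by Eq. (S17), because $(3/4)^{37\ell}e^{5\ell}\to0$.

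*Time spent in the fast zone.* Assign a height to each vertex: its generation in $\mathcal X$ or $\mathcal Y$, the value $-1$ at $n$, and $M+3j$ in the reservoir at distance $j$ from the centre. Everywhere in the fast zone, the height increases on average by at least $1/6$ per step.

The heights span a range $O(\ell)$, so the mean exit time is $O(\ell)$ from any starting point. Iterating Markov's inequality gives, for some $c>0$,

$$\sum_{t>\ell^3}g(t)\le e^{-c\ell^2}=o(\eta H).$$

### D. Counting the modes

Let $\hat g$ be $g$ restricted to $[0,\ell^3]$ and normalised to sum to one. Combining the three bounds with Eq. (S16), we have, uniformly in $t$,

$$A(t)=\eta\,\big[(S*\hat g)(t)+o(H)\big]. \tag{S18}$$

For $v\ge0$, a time shift of at most $\ell^3+2$ changes $v$ by $o(1)$. Equations (S12), (S14) and (S15) therefore give three facts, each valid for both $A$ and $\bar A$:

- the global maximum is at most $\eta H[1+\epsilon_D+o(1)]$;
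- for each $i=1,\dots,J$, a value of at least $\eta H[1-o(1)]$ is reached at some time with $|v-i|<1/3$;
- at the times closest to $v=\frac12,\frac32,\dots,J+\frac12$, the value is at most $\eta H[\epsilon_D+o(1)]$.

Choose $D$ so large that $(1-\epsilon_D)/(1+\epsilon_D)>\delta$. For large $\ell$, Eq. (1) then holds for all $J$ peaks. Since $J=\lfloor\ell^{3/2}/D\rfloor$ and $\ell=\lfloor(\ln m)/110\rfloor$, this proves Eq. (6). ∎

### E. A hub as target

To make the modes carry almost all the probability, keep only $\mathcal X$. Splice $n$ into one leaf block and link it to every node of every leaf block. The network is again a ring with $e^{O(\ell)}$ nodes and shortcuts, and Eq. (S16) is unchanged.

Each visit to the leaves now leads to absorption at the next step with probability $\rho/(2K+1)$. Each excursion from the leaves climbs $L$ generations with probability $O(2^{-L})$. From any point below generation $M-L$, the mean time to absorption or to such a climb is $O(\ell)$. The estimates above then give Eq. (S18) with $\eta=1-o(1)$, and with the same $J$ modes.
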